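\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\einf}{\operatorname*{ess\,inf}}
\newcommand{\eosc}{\operatorname*{ess\,osc}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PI}{\ensuremath{\mathrm{PI}(\Psi)}}
\newcommand{\CS}{\ensuremath{\mathrm{CS}(\Psi)}}
\newcommand{\CAP}{\ensuremath{\mathrm{cap}(\Psi)}}
\newcommand{\CAPl}{\ensuremath{\mathrm{cap}(\Psi)_{\ge}}}
\newcommand{\CAPu}{\ensuremath{\mathrm{cap}(\Psi)_{\le}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
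\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\normalsize Poincar\'e inequality for $p$-energies from the elliptic Harnack inequality\\ and a capacity lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$. On a metric measure space with the chain condition, we show that a $p$-energy satisfies the Poincar\'e inequality as soon as it satisfies the elliptic Harnack inequality and the capacity lower bound. This removes volume doubling, the capacity upper bound, and all the auxiliary hypotheses from a theorem of Yang. It follows that the elliptic Harnack inequality and two-sided capacity bounds hold if and only if volume doubling, the Poincar\'e inequality, and the cutoff Sobolev inequality hold. In the main theorem the chain condition may be replaced by metric doubling. An example shows that it cannot simply be dropped, even under two-sided capacity bounds.
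\end{abstract}

\section{Introduction}

A basic theorem on strongly local regular Dirichlet forms states that, under volume doubling VD,
\begin{equation}\label{eq_equiv}
\mathrm{EHI}+\CAP\Leftrightarrow\PI+\CS;
\end{equation}
see \cite{GHL15}. Here EHI is the elliptic Harnack inequality, and \CAP, \PI, \CS\ are the two-sided capacity bounds, the Poincar\'e inequality, and the cutoff Sobolev inequality with scaling function $\Psi$. The proof uses Green functions and heat kernels, so it does not carry over to nonlinear $p$-energies.

For $p$-energies, Yang studied \eqref{eq_equiv} under VD and the chain condition CC. In \cite{Yan25b} he proved ``$\Leftarrow$''. In the other direction he obtained \CS\ in \cite{Yan25b} and \PI\ in \cite[Theorem 1.1]{Yan26}, under three further hypotheses:
\begin{itemize}[itemsep=0pt]
\item lower semi-continuity of superharmonic functions (LSC);
\item positivity of the bottom of the spectrum of bounded open sets (BSP);
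\item linear local connectivity (LLC), or a Harnack inequality on annuli ($\mathrm{EHI}_{\mathrm{ann}}$).
\end{itemize}
These enter through Wolff potential estimates. As noted in \cite[Remark 1.2]{Yan26}, they are not needed when $p=2$. In related work, Eriksson-Bique \cite{Eri26} derived the cutoff Sobolev inequality from VD, the Poincar\'e inequality, and the capacity upper bound.

We show that, for every $p>1$, these three hypotheses can be removed, together with VD and the capacity upper bound. Under CC alone,
$$\mathrm{EHI}+\CAPl\Rightarrow\PI,$$
and \eqref{eq_equiv} takes the form
$$\mathrm{EHI}+\CAP\Leftrightarrow\mathrm{VD}+\PI+\CS.$$

The main point is that EHI forces nearby balls of comparable radii to have comparable capacities, and forces the metric to be doubling. For $p=2$ this is due to Barlow and Murugan \cite[Section 3]{BM18} and to Barlow, Chen and Murugan \cite[Section 5]{BCM20}; see also Bass \cite{Bas13}, who derived a Poincar\'e inequality from EHI on graphs under regularity assumptions. The linear arguments use the symmetry of the Green function and the additivity of hitting probabilities. In place of the first, we select a ball that almost minimizes a weighted capacity, and show that a logarithmic Caccioppoli inequality is effective on that ball. In place of the second, we use the additivity of the energy measure. The Poincar\'e inequality then follows by comparing a function with its harmonic replacements at all scales. The use of harmonic replacements to pass from EHI to a Poincar\'e inequality comes from Elenius and Kinnunen \cite{EK26} and from \cite{Yan26}, and the summation over scales is the usual telescoping argument, as in \cite{HK00}.

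We now give the precise setting, which is that of \cite{Yan26} except that CC is not a standing assumption. Fix $p\in(1,+\infty)$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$, on the constants in the hypotheses, and on any parameters indicated; $a\asymp b$ means $a\lesssim b\lesssim a$. Fix a homeomorphism $\Psi$ of $[0,+\infty)$ such that, for some $0<\beta_*\le\beta^*$,
$$(R/r)^{\beta_*}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta^*}\quad\text{for }0<r\le R.$$
Let $(X,d)$ be an unbounded metric space whose balls are relatively compact, and let $m$ be a Radon measure with full support. For an open ball $B=B(x,r)$, put $V(x,r)=m(B)$ and $\delta B=B(x,\delta r)$, and let $f_B$ be the $m$-average of $f$ on $B$. We consider four geometric conditions.
\begin{description}[itemsep=0pt]
\item[CC:] for all $x,y$ and $n\ge1$, there are $x=x_0,\dots,x_n=y$ with $d(x_{i-1},x_i)\lesssim d(x,y)/n$.
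\item[WCC:] there is $N_0$ such that, for all $x,y$, there are $x=x_0,\dots,x_{N_0}=y$ with $d(x_{i-1},x_i)\le d(x,y)/2$.
\item[VD:] $V(x,2r)\lesssim V(x,r)$ for all $x,r$.
\item[MD:] every ball is covered by a bounded number of balls of half its radius.
\end{description}
Clearly CC implies the weak chain condition WCC, and VD implies metric doubling MD. Condition WCC is a version of the relative ball connectedness used in \cite{BCM20}.

A \emph{$p$-energy} $(\cE,\cF)$ consists of a dense subspace $\cF$ of $L^p(X;m)$ and a semi-norm $\cE^{1/p}$ on it, with the following properties, where $\cE_1=\cE+\|\cdot\|_p^p$.
\begin{itemize}[itemsep=0pt]
\item $(\cF,\cE_1^{1/p})$ is complete, and $\cF\cap C_c(X)$ is dense in it and uniformly dense in $C_c(X)$.
\item If $f\in\cF$ and $T$ is $1$-Lipschitz with $T(0)=0$, then $T(f)\in\cF$ and $\cE(T(f))\le\cE(f)$.
\item $\cE(f+g)=\cE(f)+\cE(g)$ if $f,g$ have compact supports and $g$ is constant near $\operatorname{supp}f$.
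\item $\cE(f+g)+\cE(f-g)-2\big(\cE(f)^{\frac1{p-1}}+\cE(g)^{\frac1{p-1}}\big)^{p-1}$ is $\ge0$ if $p\le2$, and $\le0$ if $p\ge2$.
\item For bounded $f,g\in\cF$, we have $fg\in\cF$ and $\cE(fg)^{1/p}\le\|f\|_\infty\cE(g)^{1/p}+\|g\|_\infty\cE(f)^{1/p}$.
\end{itemize}
We fix a $p$-energy and recall some facts, most of which are collected in \cite[Section 1]{Yan26}. By \cite[Section 3]{KS24}, $\cF$ is reflexive, the derivative $\cE(f;g)=\frac1p\frac{\mathrm d}{\mathrm dt}\cE(f+tg)|_{t=0}$ exists and is linear in $g$, $|\cE(f;g)|\le\cE(f)^{(p-1)/p}\cE(g)^{1/p}$, and $t\mapsto\cE(f+tg;g)$ is strictly increasing if $\cE(g)>0$. By \cite{Sas}, there are Radon measures $\Gamma(f)$ of total mass $\cE(f)$ such that, for each Borel set $A$, $\Gamma(\cdot)(A)^{1/p}$ is a semi-norm on $\cF$ and
\begin{equation}\label{eq_loc}
\Gamma(f)(A)=\Gamma(g)(A)\quad\text{if }f,g\in\cF\cap C_c(X)\text{ and }f-g\text{ is constant on }A.
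\end{equation}

For $U$ open, $\cF(U)$ is the closure of $\cF\cap C_c(U)$ in $\cF$. A function $u\in\cF$ is \emph{superharmonic} in $U$ if $\cE(u;v)\ge0$ for all $0\le v\in\cF\cap C_c(U)$. It is \emph{subharmonic} if $-u$ is superharmonic, and \emph{harmonic} if it is both. Condition EHI asks for $C_H,A_H>1$ such that
$$\esup_Bu\le C_H\einf_Bu$$
whenever $B$ is a ball and $u\in\cF$ is non-negative and harmonic in $A_HB$.

Let $\cp(A_1,A_2)$ be the infimum of $\cE(\varphi)$ over all $\varphi\in\cF$ equal to $1$ near $A_1$ and to $0$ near $A_2$. Condition \CAPl\ asks for $A_{cap}>1$ such that
$$\cp\big(B(x,r),X\setminus B(x,A_{cap}r)\big)\gtrsim V(x,r)/\Psi(r)\quad\text{for all }x,r.$$
Conditions \CAPu\ and \CAP\ are the same with $\lesssim$ and $\asymp$, respectively. Condition \PI\ asks for $A_{PI}\ge1$ such that
$$\int_B|f-f_B|^p\dd m\lesssim\Psi(r)\,\Gamma(f)(A_{PI}B)\quad\text{for all }B=B(x,r),\ f\in\cF.$$

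Our main result is the following.

\begin{theorem}\label{thm_main}
Assume CC or VD; more generally, assume WCC or MD. If EHI and \CAPl\ hold, then \PI\ holds.
\end{theorem}

\begin{remark}
Both CC and VD are assumed in \cite[Theorem 1.1]{Yan26}, whereas either one suffices here. Under EHI, conditions WCC and MD turn out to be equivalent; see Proposition \ref{prop_CD}.
\end{remark}

The remaining geometric hypothesis cannot be omitted.

\begin{proposition}\label{prop_ex}
For every $p>1$, there are $(X,d,m)$, $(\cE,\cF)$ and $\Psi$ as above for which EHI and \CAP\ hold but \PI\ fails.
\end{proposition}

Condition \CS\ asks for $A_S>1$ with the following property. For each ball $B=B(x,r)$, there is $\phi\in\cF$ with $0\le\phi\le1$, $\phi=1$ near $\overline B$ and $\operatorname{supp}\phi\subseteq A_SB$, such that
$$\int_{A_SB}|\widetilde f|^p\dd\Gamma(\phi)\lesssim\Gamma(f)(A_SB)+\frac1{\Psi(r)}\int_{A_SB}|f|^p\dd m\quad\text{for all }f\in\cF.$$
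Here $\widetilde f$ is a quasi-continuous version of $f$. Energy measures charge no set of zero capacity, and convergence in $\cF$ implies quasi-everywhere convergence of these versions along a subsequence \cite[Section 8]{Yan25a}. By Fatou's lemma, it is therefore enough to check \CS\ for $f\in\cF\cap C_c(X)$.

\begin{corollary}\label{cor_one}
Assume VD and EHI. Then \PI\ is equivalent to \CAPl.
\end{corollary}

\begin{corollary}\label{cor_two}
Under CC, the following conditions are equivalent.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item EHI, \CAP.
\item VD, \PI, \CS.
\end{enumerate}
The implication (1)$\Rightarrow$(2) also holds with WCC or MD in place of CC.
\end{corollary}

\begin{proof}[Proofs of Corollaries \ref{cor_one} and \ref{cor_two}]
One half of Corollary \ref{cor_one} is Theorem \ref{thm_main}, and the other is standard. Indeed, WCC holds by Proposition \ref{prop_CD}, so spheres are non-empty (see the lines after \eqref{eq_chain}). Take $y$ with $d(x,y)=3r$. If $\varphi=1$ on $B(x,r)$ and $\varphi=0$ off $B(x,2r)$, then \PI\ on $B(x,4r)$ gives $V(x,r)\wedge V(y,r)\lesssim\Psi(r)\cE(\varphi)$. Now VD yields \CAPl.

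In Corollary \ref{cor_two}, (1)$\Rightarrow$(2) follows from Theorem \ref{thm_main} and Proposition \ref{prop_CS} below. The converse is due to Yang: by \cite[Theorem 2.3]{Yan25b}, restated in \cite[Corollary 1.3]{Yan26}, CC and (2) imply EHI and \CAP, as well as LSC, BSP and $\mathrm{EHI}_{\mathrm{ann}}$.
\end{proof}

In particular, under CC, the hypotheses VD, LSC, BSP and $\mathrm{EHI}_{\mathrm{ann}}$ of \cite{Yan26} are all consequences of EHI and \CAP.

\section{Proof}

Until the proof of Proposition \ref{prop_ex}, we assume EHI. The letter $\Omega$ denotes a bounded open set, and inequalities between elements of $\cF$ hold $m$-a.e. If $K$ is a compact subset of an open set $U$, then uniform density and truncation give $\varphi\in\cF\cap C_c(U)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. We start with some routine facts.

\begin{lemma}\label{lem_calc}
Let $U$ be open and $f,g,v,v'\in\cF$.
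\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $f_j\to f$ in $L^p$ and $\sup_j\cE(f_j)<\infty$, then $f_j\to f$ weakly in $\cF$, and $\Gamma(f)(A)\le\liminf_j\Gamma(f_j)(A)$ for all Borel $A$. If all $f_j\in\cF(U)$, then $f\in\cF(U)$.
\item $\cE(f\vee g)+\cE(f\wedge g)\le\cE(f)+\cE(g)$. Also $\Gamma(T(f))\le\Gamma(f)$ if $T$ is piecewise linear and $1$-Lipschitz with $T(0)=0$.
\item If $f$ is constant on $U$, then $\Gamma(f)(U)=0$. If $g\in\cF(U)$, then $\Gamma(g)(X\setminus U)=0$.
\item If $|f|\le|g|$ and $g\in\cF(U)$, then $f\in\cF(U)$.
\item If $\Gamma(g)$ and $\Gamma(v-v')$ are mutually singular, then $\cE(v;g)=\cE(v';g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from reflexivity and convexity. Part (ii) holds on $\cF\cap C_c(X)$ by \eqref{eq_loc}, and extends to $\cF$ by (i). Let $f_j\in\cF\cap C_c(X)$ converge to $f$ in $\cF$.

In (iii), by truncation and (i), we may assume that $f$ is bounded, and we truncate $f_j$ at $\pm\|f\|_\infty$. Let $f=c$ on $U$, and take $K,\varphi$ as above. The functions $f_j-f_j\varphi+c\varphi$ equal $c$ on $K$, have bounded energies, and tend to $f$ in $L^p$. Hence $\Gamma(f)(K)=0$, and $K$ is arbitrary. The second assertion follows from \eqref{eq_loc} by density.

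For (iv), let $g_j\in\cF\cap C_c(U)$ converge to $g$, and apply (i) to $(f_j\wedge|g_j|)\vee(-|g_j|)$. For (v), choose $A$ with $\Gamma(g)(X\setminus A)=0=\Gamma(v-v')(A)$. Then $\cE(v+tg)-\cE(v)=\Gamma(v+tg)(A)-\Gamma(v)(A)$, and this is unchanged if $v$ is replaced by $v'$.
\end{proof}

By (i), superharmonicity in $\Omega$ may be tested against any $0\le g\in\cF(\Omega)$. By (iii) and (v), it depends only on $u|_\Omega$ modulo constants. We may thus apply statements on non-negative (super)harmonic functions to $\pm u+c$ when this function is non-negative on $\Omega$, by using $(\pm u+c\psi)_+$ with $\psi\in\cF$ equal to $1$ on $\Omega$. In particular, the usual iteration of EHI gives $\Lambda\ge2$ such that
\begin{equation}\label{eq_osc}
\eosc_Bh\le\tfrac14\eosc_{\Lambda B}h\quad\text{if $h$ is bounded and harmonic in }\Lambda B.
\end{equation}
Bounded harmonic functions therefore have continuous versions, which we always use. A function of zero energy is harmonic everywhere, so EHI applied to $|g|$ on a large ball shows that
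\begin{equation}\label{eq_zero}
g=0\quad\text{if }\cE(g)=0\text{ and $g$ vanishes outside a bounded set}.
\end{equation}
This qualitative fact takes the place of BSP.

\begin{lemma}\label{lem_comp}
Let $v,w\in\cF$ and $g=(w-v)_+\in\cF(\Omega)$. If $\cE(v;g)\ge0$ and $\cE(v\wedge w)\ge\cE(w)$, then $w\le v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_calc}(ii), $\cE(v+g)=\cE(v\vee w)\le\cE(v)$. If $\cE(g)>0$, the derivative of $t\mapsto\cE(v+tg)$ would be positive for $t>0$, a contradiction. Now use \eqref{eq_zero}.
\end{proof}

For a Borel set $E$ with $\overline E\subseteq\Omega$, let
$$\Cp(E,\Omega)=\inf\{\cE(v):v\in\cF(\Omega),\ v\ge1\text{ on }E\}.$$
A minimizing sequence truncated to $[0,1]$ is bounded in $\cF$, so there is a minimizer $e_{E,\Omega}$ with values in $[0,1]$. By \eqref{eq_zero}, $\Cp(E,\Omega)>0$ if $m(E)>0$. The function $e=e_{E,\Omega}$ is superharmonic in $\Omega$. It is subharmonic in $X\setminus\overline E$, because $(e-v)_+$ is admissible for $0\le v\in\cF\cap C_c(X\setminus\overline E)$. By Lemma \ref{lem_comp},
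\begin{equation}\label{eq_min}
e_{E,\Omega}\le u\quad\text{if $u\ge0$ is superharmonic in $\Omega$ and $u\ge1$ on $E$}.
\end{equation}
For any ball $B$ and $1<A'<A$, truncation and Lemma \ref{lem_calc}(iv) give
\begin{equation}\label{eq_caps}
\Cp(B,AB)\le\cp(B,X\setminus AB)\le\Cp(B,A'B).
\end{equation}

Similarly, let $f\in\cF$ be bounded. Truncation at $\pm\|f\|_\infty$ preserves $f+\cF(B)$ by Lemma \ref{lem_calc}(iv), so $\cE$ has a bounded minimizer $H_Bf$ on $f+\cF(B)$. It is harmonic in $B$, and by Lemma \ref{lem_calc}(iii),
\begin{equation}\label{eq_repl}
\Gamma(H_Bf)(B)\le\Gamma(f)(B),\qquad\cE(f-H_Bf)\le2^p\,\Gamma(f)(B).
\end{equation}
If $f\le b$ on $B$, then $H_Bf\le b$ on $B$: apply Lemma \ref{lem_comp} with $w=H_Bf$ and $v=f\vee b\psi$, where $\psi=1$ on $B$. The same holds for lower bounds.

\begin{lemma}\label{lem_two}
Let $E_0,E_1$ be Borel subsets of a ball $B$, and let $a<b$. If $f\in\cF$ satisfies $f\le a$ on $E_0$ and $f\ge b$ on $E_1$, then
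$$(b-a)^p\min_{i=0,1}\Cp(E_i,\Lambda B)\le8^p\,\Gamma(f)(\Lambda B).$$
\end{lemma}

\begin{proof}
Replace $f$ by $T(f)-T(0)$, where $T(t)=(t\vee a)\wedge b$, and shift $a,b$ accordingly. Then $a\le f\le b$, and by \eqref{eq_osc} the oscillation of $h=H_{\Lambda B}f$ on $B$ is at most $(b-a)/4$. Hence $|f-h|\ge(b-a)/4$ on $E_0$ or on $E_1$. Since $f-h\in\cF(\Lambda B)$, the result follows from \eqref{eq_repl}.
\end{proof}

The next lemma combines this with a variational form of the classical logarithmic Caccioppoli inequality.

\begin{lemma}\label{lem_log}
Let $u\ge0$ be superharmonic in $\Omega$, let $B$ be a ball, and let $t>0$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\overline B\subseteq\Omega$, then $\Gamma(u\wedge t)(B)\le t^p\Cp(B,\Omega)$.
\item Let $\overline{\Lambda B}\subseteq\Omega$, $E_0,E_1\subseteq B$, and let $n\ge1$ be an integer. If $u\le2^{-n}t$ on $E_0$ and $u\ge t$ on $E_1$, then
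$$\min_{i=0,1}\Cp(E_i,\Omega)\le16^pn^{1-p}\Cp(\Lambda B,\Omega).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=e_{B,\Omega}$, and let $u_j\in\cF\cap C_c(X)$ converge to $u$ in $\cF$. Since $(te-u)_+\in\cF(\Omega)$, we have $\liminf_j\cE(u_j\vee te)\ge\cE(u\vee te)\ge\cE(u)$. By Lemma \ref{lem_calc}(ii) and (iii),
\begin{equation}\label{eq_cacc}
\limsup_j\Gamma(u_j\wedge t)(B)\le\limsup_j\cE(u_j\wedge te)\le t^p\Cp(B,\Omega).
\end{equation}
This gives (a).

In (b), assume $t=1$. Let $\Phi$ interpolate linearly the values $\Phi(2^{-k})=1-k/n$, $0\le k\le n$, and be constant on $(-\infty,2^{-n}]$ and on $[1,+\infty)$. Applying \eqref{eq_loc} on the sets $\{2^{-k}<u_j\le2^{1-k}\}$ gives
$$\Gamma(\Phi(u_j))(\Lambda B)\le\sum_{k=1}^n(2^k/n)^p\,\Gamma(u_j\wedge2^{1-k})(\Lambda B).$$
By \eqref{eq_cacc} for $\Lambda B$, we get $\Gamma(\Phi(u))(\Lambda B)\le2^pn^{1-p}\Cp(\Lambda B,\Omega)$. Now apply Lemma \ref{lem_two} to $\Phi(u)$.
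\end{proof}

The proof of Theorem \ref{thm_main} has two steps. The first step reduces it to a doubling property of capacities. Put
$$\kappa(x,r)=\Cp(B(x,r),B(x,2r)).$$
We say that CD holds if, for all $A,D>1$,
\begin{equation}\label{eq_CD}
\Cp(B(y,s),B(y,As))\asymp\kappa(x,r)\quad\text{whenever }d(x,y)\le Dr,\ r/D\le s\le Dr,
\end{equation}
with constants depending on $A$ and $D$.

\begin{lemma}\label{lem_harm}
Assume CD. If $h\in\cF$ is bounded and harmonic in $B(x,2\Lambda r)$, then
$$\osc_{B(x,r)}h\lesssim G:=\left(\frac{\Gamma(h)(B(x,2\Lambda r))}{\kappa(x,r)}\right)^{1/p}.$$
\end{lemma}

\begin{proof}
We use a standard absorption argument. Let $\mathcal P$ be the set of pairs $(y,s)$ with $s>0$ and $d(x,y)+2\Lambda s\le2\Lambda r$. Iterating CD gives $\nu>0$ such that $\kappa(y,s)\gtrsim(s/r)^{p\nu}\kappa(x,r)$ on $\mathcal P$. Let
$$Q=\sup_{(y,s)\in\mathcal P}(s/r)^\nu\osc_{B(y,s)}h<+\infty.$$
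Fix $k$ with $2^\nu4^{-k}\le1/4$, and put $\eta=\Lambda^{-k}/2$. Let $(y,s)\in\mathcal P$ and $y_0,y_1\in B(y,s)$. Then $(y_i,s/2)\in\mathcal P$, so by \eqref{eq_osc} the oscillation of $h$ on $E_i=B(y_i,\eta s)$ is at most $\frac14(r/s)^\nu Q$. By CD,
$$\Cp(E_i,B(y,2\Lambda s))\ge\Cp(E_i,B(y_i,3\Lambda s))\gtrsim\kappa(y,s).$$
Lemma \ref{lem_two} in $B(y,2s)$ now gives $|h(y_1)-h(y_0)|\le(r/s)^\nu(Q/2+CG)$. Thus $Q\le Q/2+CG$. Since $(x,r)\in\mathcal P$, the lemma follows.
\end{proof}

We obtain a Poincar\'e inequality for an arbitrary measure.

\begin{proposition}\label{prop_trace}
Assume CD. Let $B=B(x,r)$, $R=4\Lambda r$ and $R_k=2^{-k}R$. For each $f\in\cF\cap C_c(X)$, there is $a\in\mathbb R$ such that every Radon measure $\mu$ satisfies
\begin{equation}\label{eq_trace}
\|f-a\|_{L^p(B;\mu)}\lesssim\Gamma(f)(B(x,R))^{1/p}\sum_{k=0}^{\infty}\sup_{z\in B(x,R)}\left(\frac{\mu(B(z,R_k))}{\kappa(z,R_k)}\right)^{1/p}.
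\end{equation}
Consequently, \CAPl\ implies \PI.
\end{proposition}

\begin{proof}
Write $f_{z,t}=(H_{B(z,t)}f)(z)$ and $G(z,t)=\big(\Gamma(f)(B(z,t))/\kappa(z,t)\big)^{1/p}$. We claim that
\begin{equation}\label{eq_step}
|f_{z,t}-f_{y,t/2}|\lesssim G(z,t)\quad\text{if }d(z,y)<t/(4\Lambda).
\end{equation}
Let $h=H_{B(z,t)}f$, $h'=H_{B(y,t/2)}f$, and $B'=B(y,t/(4\Lambda))\subseteq B(z,t/(2\Lambda))$. By Lemma \ref{lem_harm}, \eqref{eq_repl} and CD,
$$\osc_{B(z,t/(2\Lambda))}h+\osc_{B'}h'\lesssim G(z,t).$$
Moreover $h-h'\in\cF(B(z,t))$, so
$$\Cp(B',B(z,t))\inf_{B'}|h-h'|^p\le\cE(h-h')\le4^p\,\Gamma(f)(B(z,t)).$$
The capacity here is at least $\Cp(B',B(y,2t))\gtrsim\kappa(z,t)$. This proves \eqref{eq_step}.

By the maximum principle and the continuity of $f$, $f_{y,t}\to f(y)$ as $t\to0$. With $a=f_{x,R}$, it follows that
$$|f(y)-a|\lesssim G(x,R)+\sum_{k\ge1}G(y,R_k)\quad\text{for every }y\in B.$$
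The norm of the first term is bounded by the term $k=0$ in \eqref{eq_trace}. For $k\ge1$, Fubini's theorem and CD give
$$\int_BG(y,R_k)^p\dd\mu(y)\lesssim\int_{B(x,R)}\frac{\mu(B(z,R_k))}{\kappa(z,R_k)}\dd\Gamma(f)(z).$$
Minkowski's inequality yields \eqref{eq_trace}.

Under \CAPl, we have $V(z,t)\lesssim\Psi(t)\kappa(z,t)$ by \eqref{eq_caps} and CD. For $\mu=m$, the series in \eqref{eq_trace} is therefore $\lesssim\sum_k\Psi(R_k)^{1/p}\lesssim\Psi(r)^{1/p}$. Since $\|f-f_B\|_{L^p(B;m)}\le2\|f-a\|_{L^p(B;m)}$, we obtain \PI\ on $\cF\cap C_c(X)$, and on $\cF$ by density.
\end{proof}

The second step is the following result, which completes the proof of Theorem \ref{thm_main}.

\begin{proposition}\label{prop_CD}
Under EHI, conditions WCC and MD are equivalent, and they imply CD.
\end{proposition}

We prepare four lemmas, in all of which WCC is assumed. An \emph{$s$-chain} of length $k$ is a sequence $y_0,\dots,y_k$ with $d(y_{i-1},y_i)<s$. The least length $\rho_s(x,y)$ of an $s$-chain from $x$ to $y$ is an integer-valued metric. Iterating WCC, we find integers $n(D)$, independent of $s$, such that
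\begin{equation}\label{eq_chain}
d(x,y)\le s\rho_s(x,y),\qquad\rho_s(x,y)\le n(D)\ \text{ if }d(x,y)\le Ds.
\end{equation}
The range of $d(x,\cdot)$ is thus dense in $[0,+\infty)$. It is also closed, so all spheres are non-empty.

The first lemma finds \emph{some} larger ball whose capacity is controlled by that of a given ball. We cannot yet prescribe its position.

\begin{lemma}\label{lem_grow}
There are $L_1,C_1\ge4$ such that, if $B(z,L_1t)\subseteq\Omega$, then some $y$ with $d(z,y)+2t\le L_1t/2$ satisfies
$$\Cp(B(y,2t),\Omega)\le C_1\Cp(B(z,t),\Omega).$$
\end{lemma}

\begin{proof}
Set
$$a=n(A_H+1),\quad b_1=2a+1,\quad q=n(b_1+2),\quad b_2=3a+q+1,\quad D=2A_H+1,$$
and let $s=t/(b_2+2)$, $\rho=\rho_s$, $u=e_{B(z,t),\Omega}$. Every point used below has $\rho$-distance from $z$ bounded by a constant independent of $L_1$. We take $L_1$ so large that all the balls used have closures in $\Omega$, and that the point $y$ found below satisfies $d(z,y)+2t\le L_1t/2$. Say that a chain \emph{avoids} $\xi$ if all its points have $\rho$-distance greater than $a$ from $\xi$.

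\smallskip
\emph{Claim.} Let $b\in\{b_1,b_2\}$, and suppose $u\ge\tau>0$ on $B(\xi,(b+2)s)$. There is a point $x$ in the shell $S=\{bs\le d(\xi,\cdot)\le(b+2)s\}$ such that $u\ge\tau C_H^{-k-1}$ on $B(y_k,s)$ whenever $x=y_0,\dots,y_k$ is an $s$-chain avoiding $\xi$ with all $B(y_i,A_Hs)\subseteq\Omega$.
\smallskip

The function $w=e_{B(\xi,s),\Omega}$ is continuous on $S$. Let $M=w(x)$ be its maximum there. Since $S$ contains a ball, Lemma \ref{lem_log}(b) with $n\to\infty$ shows that $M>0$. Take $\varphi\in\cF\cap C_c(B(\xi,(b+1)s))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(\xi,bs)$, and put $v=(Mu/\tau)\vee\varphi$. Then $g=(w-v)_+\in\cF(\Omega)$ vanishes on $B(\xi,(b+2)s)$, while $v=Mu/\tau$ off $\operatorname{supp}\varphi$. By Lemma \ref{lem_calc}(iii) and (v), $\cE(v;g)=\cE(Mu/\tau;g)\ge0$. Also $v\wedge w$ is admissible for $\Cp(B(\xi,s),\Omega)$. Lemma \ref{lem_comp} gives $w\le v$, and hence
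$$u\ge\tau\min\{1,w/M\}\quad\text{on }X.$$
Along a chain as in the claim, $d(y_i,\xi)>(A_H+1)s$, so $w$ is harmonic in $B(y_i,A_Hs)$. By EHI, $w\ge C_H^{-k-1}M$ on $B(y_k,s)$. The claim follows.

It suffices to find $y$ with
\begin{equation}\label{eq_goal}
d(y,z)\ge Dt\quad\text{and}\quad u\gtrsim1\text{ on }B(y,s).
\end{equation}
Indeed, $u$ is then harmonic in $B(y,2A_Ht)$, so $u\gtrsim1$ on $B(y,2t)$ and $\Cp(B(y,2t),\Omega)\lesssim\cE(u)$.

Fix $o$ with $d(o,z)=Dt$, and write $|x|=\rho(o,x)$. On $B(z,Dt)$ we have $|\cdot|\le n(2D(b_2+2))$. If a shortest chain from $x$ to $o$ does not avoid $\xi$, the triangle inequality gives
\begin{equation}\label{eq_shadow}
|x|\ge|\xi|+\rho(x,\xi)-2a.
\end{equation}
Apply the claim with $\xi=z$, $b=b_2$, $\tau=1$, and call the resulting point $x_0$. If a shortest chain from $x_0$ to $o$ avoids $z$, then \eqref{eq_goal} holds with $y=o$. Otherwise $|x_0|\ge|z|+a+q+1$ by \eqref{eq_shadow}.

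In the latter case we move away from $o$. As long as $x_i\in B(z,Dt)$, choose if possible $x_{i+1}$ with $d(x_i,x_{i+1})\le(b_1+2)s$ and $|x_{i+1}|>|x_i|$. The procedure stops at some $x_k$ with $k\le n(2D(b_2+2))+1$. A point within $\rho$-distance $q$ of some $x_i$ has $|\cdot|>|z|+a$, so its $\rho$-distance from $z$ exceeds $a$. Thus each point of $B(x_k,(b_1+2)s)$ is joined to $x_0$ by a chain of length at most $(k+1)q$ that avoids $z$. By the claim, $u\gtrsim1$ on this ball.

If $x_k\notin B(z,Dt)$, take $y=x_k$. If $x_k\in B(z,Dt)$, apply the claim again with $\xi=x_k$ and $b=b_1$. The resulting point $x$ satisfies $\rho(x,x_k)\ge b_1>2a$, and $|x|\le|x_k|$ because the procedure stopped. By \eqref{eq_shadow}, a shortest chain from $x$ to $o$ avoids $x_k$. Hence \eqref{eq_goal} holds with $y=o$.
\end{proof}

Put $\delta=1/(9\Lambda A_H)$. In the next lemma it is essential that $\theta$ does not depend on $\lambda$.

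\begin{lemma}\label{lem_good}
There are $L_2>1$, $\theta>0$, and for each $\lambda>0$ a constant $c_\lambda>0$, with the following property. Let $t\le R$ and $B(z,L_2R)\subseteq\Omega$, and suppose that
\begin{equation}\label{eq_good}
\Cp(B(y,\delta t),\Omega)\ge\lambda\Cp(B(z,t),\Omega)\quad\text{for all }y\in B(z,t/2).
\end{equation}
Then $e_{B(z,t),\Omega}\ge c_\lambda(t/R)^\theta$ on $B(z,R)$.
\end{lemma}

\begin{proof}
Let $L_2=n(4A_H)+3$, $\sigma=t/(9\Lambda)$, $w=e_{B(z,\sigma),\Omega}$, and
$$I(\tau)=\inf\{w(y):2\sigma\le d(y,z)<\tau\}.$$
If $2\sigma\le d(y,z)<8\sigma$, then EHI gives $w\le C_Hw(y)$ on $E_0=B(y,\delta t)$, while $w=1$ on $E_1=B(z,\delta t)$. By Lemma \ref{lem_log}(b) with $B=B(z,9\sigma)$ and \eqref{eq_good}, the inequality $C_Hw(y)\le2^{-n}$ forces $\lambda\le16^pn^{1-p}$. Hence $I(8\sigma)$ is bounded below by a positive constant depending on $\lambda$.

Now let $8\sigma\le\tau\le R$ and $\tau\le d(y,z)<2\tau$. Take a $\tau/(2A_H)$-chain from $y$ to $z$ of length at most $n(4A_H)$, and stop it at its first point in $B(z,\tau)$. That point has distance at least $\tau/2\ge2\sigma$ from $z$. For each earlier point $y_i$, the function $w$ is harmonic in $B(y_i,\tau/2)$. By EHI, $I(2\tau)\ge2^{-\theta}I(\tau)$ with $\theta=n(4A_H)\log_2C_H$.

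Iterating gives $w\ge c_\lambda(t/R)^\theta$ on $B(z,R)\setminus B(z,2\sigma)$, with $c_\lambda\le1$. Finally, $e_{B(z,t),\Omega}\ge w$ by \eqref{eq_min}, and $e_{B(z,t),\Omega}=1$ on $B(z,2\sigma)$.
\end{proof}

We now select one ball satisfying \eqref{eq_good}, and deduce that all balls do.

\begin{lemma}\label{lem_inner}
Let $L=2(L_1\vee L_2)+1$. There are $\gamma>0$ and $c_0\in(0,1)$ such that the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $B(x,Lr)\subseteq\Omega$ and $d(x,y)+s\le r$, then
$$\Cp(B(y,s),\Omega)\gtrsim(s/r)^\gamma\Cp(B(x,r),\Omega).$$
\item If $u\ge0$ is superharmonic in $B(x,Lr)$, then $\einf_{B(x,2r)}u\ge c_0\einf_{B(x,r)}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=(p\theta)\vee\log_2C_1$, and
$$Q=\inf\big\{(r/s)^\gamma\Cp(B(y,s),\Omega):s>0,\ d(x,y)+s\le r\big\}.$$
We first check that $Q>0$. Given such $(y,s)$, choose $k\ge0$ with $r\le2^ks<2r$. Applying Lemma \ref{lem_grow} $k$ times, we find $y'\in B(x,(L_1+1)r)$ with
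$$\Cp(B(y,s),\Omega)\ge C_1^{-k}\Cp(B(y',r),\Omega)\ge\big(s/(2r)\big)^\gamma\Cp(B(y',r),\Omega).$$
By compactness, every such $B(y',r)$ contains a member of a fixed finite family of balls. Each member has positive capacity, so $Q>0$. No uniform bound is needed at this point.

Choose $(z,t)$ with $d(x,z)+t\le r$ and $(r/t)^\gamma\Cp(B(z,t),\Omega)\le2Q$. For $y\in B(z,t/2)$, the pair $(y,\delta t)$ competes in the definition of $Q$. Hence \eqref{eq_good} holds with $\lambda=\delta^\gamma/2$. By Lemma \ref{lem_good} with $R=2r$, we have $e_{B(z,t),\Omega}\gtrsim(t/r)^\theta$ on $B(x,r)$. Therefore
$$\Cp(B(x,r),\Omega)\lesssim(r/t)^{p\theta}\Cp(B(z,t),\Omega)\le2Q,$$
which is (a).

By (a), condition \eqref{eq_good} holds for $(z,t)=(x,r)$ and $\Omega=B(x,Lr)$ with a uniform $\lambda$. Lemma \ref{lem_good} and \eqref{eq_min} give (b).
\end{proof}

Put $L_3=(L+2)(L\vee\Lambda)$ and $\kappa_0(x,s)=\Cp(B(x,s),B(x,L_3s))$.

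\begin{lemma}\label{lem_sink}
Let $\Omega\cap B(x,s)=\emptyset$. Let $y_0,\dots,y_k$, $k\ge1$, be an $s$-chain with $B(y_i,Ls)\subseteq\Omega$ for $i<k$ and $d(y_k,x)<(L+1)s$. Then $u=e_{B(y_0,s),\Omega}$ satisfies
$$c_0^{kp}\,\kappa_0(x,s)\lesssim\Gamma(u)(B(x,L_3s)).$$
\end{lemma}

\begin{proof}
Since $B(y_{i+1},s)\subseteq B(y_i,2s)$, Lemma \ref{lem_inner}(b) gives $u\ge c_0^k$ on $B(y_k,s)$. On the other hand, $u=0$ on $B(x,s)$. By Lemma \ref{lem_inner}(a) with $r=(L+2)s$, both balls have capacity $\gtrsim\kappa_0(x,s)$ relative to $B(x,L_3s)$. Apply Lemma \ref{lem_two} in $B(x,(L+2)s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_CD}]
\emph{MD implies WCC.} Let $r=d(x,y)>0$ and $U=B(x,2A_Hr)$. Let $S$ be the set of points reachable from $x$ by $(r/2)$-chains in $U$. Since $d(S,U\setminus S)\ge r/2$, some $0\le\varphi\in\cF\cap C_c(X)$ equals $1$ on $S$ and $0$ on $U\setminus S$. By \eqref{eq_loc}, $\Gamma(\varphi)(U)=0$, so $\varphi$ is harmonic in $U$. By EHI, $\varphi(y)>0$, that is, $y\in S$. In a shortest $(r/2)$-chain from $x$ to $y$ within $U$, the points of even index are $(r/2)$-separated. Their number is bounded by MD.

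\emph{WCC implies MD.} This is an energy version of the counting argument behind \cite[Theorem 3.11]{BM18}. Let $x_1,\dots,x_N\in B(o,r)$ be $(r/2)$-separated; we have to bound $N$. Put $n'=n(L+1)$, $D=5(L_3\vee n')$ and $s=r/D$. As $\rho_s(o,x_j)\le n(D)$, it suffices to bound the size of a set $J$ of indices on which $\rho_s(o,x_j)$ is constant.

For distinct $j,l\in J$, a shortest $s$-chain from $o$ to $x_j$ misses $B(x_l,(L+1)s)$. Otherwise one of its points $y$ has $\rho_s(y,x_l)\le n'$, and then
$$\rho_s(y,x_j)=\rho_s(o,x_l)-\rho_s(o,y)\le n'.$$
This gives $d(x_j,x_l)\le2n's<r/2$, a contradiction.

Choose $i\in J$ minimizing $\kappa_0(x_i,s)$. Let $\Omega$ be a sufficiently large ball from which the sets $\{d(x_l,\cdot)\le s\}$, $l\in J\setminus\{i\}$, are removed, and let $u=e_{B(x_i,s),\Omega}$. For $j\in J\setminus\{i\}$, follow shortest chains from $x_i$ to $o$ and from $o$ to $x_j$, stopping at the first point in $B(x_j,(L+1)s)$. Lemma \ref{lem_sink} applies to this chain, whose length is at most $2n(D)$. The balls $B(x_j,L_3s)$ are disjoint, and $B(x_i,L_3s)\subseteq\Omega$. Hence
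$$(\#J-1)\kappa_0(x_i,s)\le\sum_{j\in J\setminus\{i\}}\kappa_0(x_j,s)\lesssim\cE(u)\le\kappa_0(x_i,s),$$
and $\#J\lesssim1$.

\emph{WCC and MD imply CD.} Firstly, for $D\ge L_3$ we show that
\begin{equation}\label{eq_outer}
\Cp(B(x,s),B(x,Ds))\asymp\kappa_0(x,s),
\end{equation}
with constants depending on $D$. Only $\gtrsim$ needs proof. Take $y$ with $d(x,y)=(D+1)s$, and let $\Omega\supseteq B(x,Ds)$ be a large ball with $\{d(y,\cdot)\le s\}$ removed. Apply Lemma \ref{lem_sink} to a shortest $s$-chain from $x$ to $y$, stopped on entering $B(y,(L+1)s)$. This gives
$$\kappa_0(y,s)\lesssim\Cp(B(x,s),\Omega)\le\Cp(B(x,s),B(x,Ds))\le\kappa_0(x,s).$$
Interchanging $x$ and $y$ gives $\kappa_0(x,s)\lesssim\kappa_0(y,s)$, and \eqref{eq_outer} follows.

Secondly, let $x,y,r,s,D$ be as in \eqref{eq_CD}, and let $\Omega=B(x,2DL_3r)$. By \eqref{eq_outer}, monotonicity and Lemma \ref{lem_inner}(a),
$$\kappa_0(y,s)\asymp\Cp(B(y,s),\Omega)\asymp\Cp(B(x,2Dr),\Omega)\asymp\Cp(B(x,r),\Omega)\asymp\kappa_0(x,r).$$

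Finally, let $1<A<L_3$ and $s=(A-1)r/L_3$. By MD, boundedly many balls $B(y_i,s)$ with $y_i\in B(x,r)$ cover $B(x,r)$. Using the test function $\sum_ie_{B(y_i,s),B(y_i,L_3s)}$, we get
$$\kappa_0(x,r)\le\Cp(B(x,r),B(x,Ar))\lesssim\sum_i\kappa_0(y_i,s)\lesssim\kappa_0(x,r).$$
So \eqref{eq_outer} holds for every $D>1$. In particular $\kappa\asymp\kappa_0$, and CD follows.
\end{proof}

We turn to the remaining part of Corollary \ref{cor_two}. Once VD and \PI\ are known, the cutoff Sobolev inequality is the subject of \cite{Eri26}. We give a direct proof in the present setting, through the energy decay of a cutoff function. This approach goes back to \cite{Ant25,Yan25b}.

\begin{proposition}\label{prop_CS}
Assume WCC or MD. Then EHI and \CAP\ imply VD and \CS.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_CD} and \eqref{eq_caps}, $V(x,r)\asymp\Psi(r)\kappa(x,r)$. Thus CD gives VD.

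Fix $B(x,r)$. For $S\subseteq X$, let $S_0=S$, $S_{k+1}=\bigcup_{y\in S_k}B(y,2^{-k}r)$, and $S^*=\bigcup_kS_k$. Each point of the open set $S^*$ is at distance less than $2^{1-k}r$ from $S_k$. Hence, for $y\in S^*$ and $0<s\le r$, there is a ball $B(y',s)\subseteq S^*$ with $d(y,y')<4s$. Put
$$E=B(x,r)^*,\quad Z=(X\setminus B(x,8r))^*,\quad\Omega=X\setminus\overline Z,\quad\phi=e_{E,\Omega}.$$
Then $\overline{B(x,r)}\subseteq E\subseteq B(x,3r)$ and $B(x,6r)\subseteq\Omega\subseteq B(x,8r)$. In particular $\cE(\phi)\lesssim\kappa(x,r)$.

Let $D=(4L+5)\Lambda$, and let $B=B(y,s)$ with $Ds\le r$. We claim that
$$\eosc_B\phi\le\big(\tfrac14\vee(1-c_0^3)\big)\eosc_{DB}\phi.$$
If $\Lambda B$ misses $E\cup Z$, this follows from \eqref{eq_osc}. If $\Lambda B$ meets $E$, then $DB\subseteq\Omega$, and $E$ contains a ball $B(y',\Lambda s)$ with $d(y,y')<5\Lambda s$. The function $\phi-\einf_{DB}\phi$ is non-negative and superharmonic in $DB$, and equals $\eosc_{DB}\phi$ on that ball. By three applications of Lemma \ref{lem_inner}(b), it is at least $c_0^3\eosc_{DB}\phi$ on $B(y',8\Lambda s)\supseteq B$. If $\Lambda B$ meets $Z$, then $DB$ misses $\overline E$, and the same argument applies to $\esup_{DB}\phi-\phi$.

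By iteration, $\eosc_{B(y,s)}\phi\lesssim(s/r)^\alpha$ for some $\alpha>0$ and all $y,s$. If $s\le r/2$, then $B(y,2s)$ misses $\overline E$ or $\overline Z$, so $\phi$ is subharmonic or superharmonic there. Lemma \ref{lem_log}(a) gives
$$\Gamma(\phi)(B(y,s))\lesssim(s/r)^{p\alpha}\kappa(y,s).$$
Let $R=32\Lambda r$. The same bound holds for $y\in B(x,R)$ and $r/2\le s\le R$, since then $\cE(\phi)\lesssim\kappa(y,s)$.

For $f\in\cF\cap C_c(X)$, apply Proposition \ref{prop_trace} on $B(x,8r)$ with $\mu=\Gamma(\phi)$, which is carried by this ball, and with $\mu=m$. With the same number $a$ in both terms,
$$\int_X|f-a|^p\dd\Gamma(\phi)+\frac1{\Psi(r)}\int_{B(x,8r)}|f-a|^p\dd m\lesssim\Gamma(f)(B(x,R)).$$
Moreover,
$$|a|^p\cE(\phi)\lesssim\frac{|a|^pV(x,r)}{\Psi(r)}\lesssim\frac1{\Psi(r)}\int_{B(x,r)}\big(|f-a|^p+|f|^p\big)\dd m.$$
These two estimates give \CS\ with $A_S=32\Lambda$.
\end{proof}

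It remains to construct the example. We keep the usual measure and energy on the line and change only the metric. An example showing that the stability of EHI also needs some regularity of the metric is given in \cite[Section 8]{BCM20}.

\begin{proof}[Proof of Proposition \ref{prop_ex}]
Let $X=\mathbb R$ with Lebesgue measure, $\cF=W^{1,p}(\mathbb R)$, $\cE(f)=\int|f'|^p$, and $\Psi(r)=r^{2p}\wedge r^{p-1}$. Put $g(r)=r^2$ on $[0,16]$, and continue $g$ successively to $[16,64]$, $[64,256],\dots$ by solving
$$g'(r)=\lambda(r)g(r),\qquad\lambda(r)=\big(g(r/4)/r\big)^{(p-1)/2}.$$
Inductively, $g(r)/r$ and $\lambda$ are increasing, and $\lambda\ge1$. Hence $g'(r)/r$ is non-decreasing. It follows that $g(r)\ge r^2$, that $\lambda(r)\to\infty$, and that both $h=g^{-1}$ and $h^2$ are concave. For $r>64$,
$$(\log\lambda)'(r)=\tfrac{p-1}2\big(\tfrac14\lambda(r/4)-\tfrac1r\big),$$
which tends to $+\infty$. So $\lambda(r-1)=o(\lambda(r))$, and then $(\log\lambda)'=o(\lambda)$. Therefore
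\begin{equation}\label{eq_growth}
\log\lambda=o(\log g),\quad\log g(r-1)=o(\log g(r)),\quad\lambda g^{-1/8}\text{ is eventually decreasing}.
\end{equation}

Let $T=\{\pm j^2:j=0,1,\dots\}$, write $\dist$ for Euclidean distance, and define
$$d(x,y)=\omega(x-y),\qquad\omega(t)=h(|t|)+\tfrac12h(\dist(t,T)).$$
For $|s|\le|t|$, subadditivity of $h^2$ gives $h(|s+t|)\le h(|t|)+\frac12h(|s|)$. Also $h(\dist(s+t,T))\le h(\dist(t,T))+h(|s|)$. Thus $\omega(s+t)\le\omega(s)+\omega(t)$, and $d$ is a translation invariant metric. Since $h(|t|)\le\omega(t)\le\frac32h(|t|)$, it has the usual topology and bounded sets, and
$$B(0,r)\subseteq(-g(r),g(r)),\qquad(-2g(r),2g(r))\subseteq B(0,3r).$$
Harmonic functions are affine on intervals, so EHI holds.

We verify \CAP\ with $A_{cap}=9/8$. Write $B=B(0,r)$ and $c(r)=\cp(B,X\setminus\frac98B)$. For small $r$ the balls are intervals, with $m(B)\asymp r^2$ and $c(r)\asymp r^{2-2p}$. For $r$ in a compact subset of $(0,+\infty)$, both quantities are bounded above and below; for the upper bound on $c(r)$, use $B+\frac18B\subseteq\frac98B$.

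Now let $r$ be large, and put $N=g(r)^{1/2}$, $\ell=g(r/4)$, $\lambda=\lambda(r)$. Then $\ell^{p-1}=r^{p-1}\lambda^2$ and $\ell\ge r^2/16$. By \eqref{eq_growth}, each of $\lambda,r,\ell$ is $N^{o(1)}$, and $h(\sqrt N)\ge r-1$. Integrating $h'(t)=1/(t\lambda(h(t)))$ and using \eqref{eq_growth} again, we get
\begin{equation}\label{eq_h}
\frac{\log(N^2/t)}{\lambda}\le r-h(t)\le1\wedge\frac{8(N^2/t)^{1/8}}{\lambda}\quad\text{for }\sqrt N\le t\le N^2.
\end{equation}

\emph{Volume.} If $t\in B$ and $|t|\ge\sqrt N$, then $\dist(t,T)<4(r-h(|t|))^2$. So $|t|$ is within $4\wedge C(N/j)^{1/2}\lambda^{-2}$ of some $j^2$ with $1\le j\le2N$. Conversely, by \eqref{eq_h}, $B$ contains $(j^2-\lambda^{-2},j^2+\lambda^{-2})$ for $N/3\le j\le N/2$. Summing over $j$ gives $m(B)\asymp N\lambda^{-2}$.

\emph{Capacity.} Let $t\in B$ and $|s|\le\ell/4$. If $|t|<\ell$, then $\omega(t+s)\le\frac32h(2\ell)<r$. If $|t|\ge\ell$, concavity of $h$ gives
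$$\omega(t+s)-\omega(t)\le\tfrac13\big(h(\ell)-h(\ell/4)\big)+\tfrac12h(\ell/4)\le\tfrac12h(\ell)=r/8.$$
So $(1-8\dist(\cdot,B)/\ell)_+$ is admissible for $c(r)$. Its support has measure $\lesssim N\ell$, whence $c(r)\lesssim N\ell^{1-p}$. On the other hand, let $N/3\le j\le N/2$. Then $j^2\in B$, while \eqref{eq_h}, $h(2\ell)\le r/2$ and $\lambda(r/2)=o(\lambda(r))$ give
$$\omega(j^2+2\ell)\ge r-\frac{16}{\lambda(r)}+\frac12\Big(\frac r4+\frac{\log2}{\lambda(r/2)}\Big)\ge\frac{9r}8.$$
An admissible function therefore has energy at least $(2\ell)^{1-p}$ on each of the disjoint intervals $[j^2,j^2+2\ell]$. Altogether,
$$c(r)\asymp N\ell^{1-p}=N\lambda^{-2}r^{1-p}\asymp m(B)/\Psi(r),$$
and \CAP\ holds.

Finally, let $f$ be the odd function with $f(t)=(t\wedge(2N^2-t))_+$ for $t\ge0$. Then $f_B=0$ and $\int_B|f|^p\dd m\gtrsim N^{2p+1}\lambda^{-2}$, whereas $\Psi(r)\cE(f)=4r^{p-1}N^2$. The ratio tends to infinity with $r$, so \PI\ fails for every choice of $A_{PI}$.
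\end{proof}

\end{document}
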